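\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\wtt}[1]{\widetilde{\widetilde{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{A Liouville Theorem and Rational Solutions\\ for the H3 and Q1 Models in the ABS Lattice List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every regular solution of H3 or Q1 carries a local quantity $\sigma$ that is constant on the background solutions. We prove that if $\sigma$ has a non-real limit at infinity in $\ZZ^2$, then the solution is rational. No ansatz, smallness or rate of convergence is assumed, and the parameter $\delta$ is arbitrary. All such solutions are given explicitly by Casoratians indexed by two integers. The statement fails for real limits. As an application, a discrete conformal map of $\ZZ^2$ whose quadrilaterals become squares at infinity is rational, and its discrete derivative is asymptotic to that of an odd power of $z$.

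\medskip\noindent\emph{Mathematics Subject Classification:} 37K10, 39A14, 39A36.
\end{abstract}

\section{Introduction}

Exact solutions of the Adler--Bobenko--Suris (ABS) equations \cite{ABS} are known in many forms. Solitons were obtained from Cauchy matrices \cite{NAH} and from Casoratians \cite{HZ}. Shi and Zhang \cite{SZ} used a confluent version of these Casoratians to produce rational solutions of H3 and Q1. Rational solutions were then found for H1 by Feng, Zhao and Shi \cite{FZS}, for H1, H2, H3, Q1 and Q2 by Zhang and Zhang \cite{ZZ}, and for the whole list except Q4 by Zhao and Zhang \cite{ZhZ}. Solutions with oscillating factors such as $(-1)^{n+m}$ were studied in \cite{ZYS}. These results are constructions: they show that certain explicit expressions solve the equations.

In this paper we prove a converse, in which rationality is the conclusion. To a solution $u$ on $\ZZ^2$ we attach the quantity
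\begin{equation}\label{sigmas}
\sigma=\frac{p\wth u-qu}{q\wtt u-p\wth u}\quad\text{for H3},\qquad
\sigma=\frac{q(\wt u-u)+p(\wth u-\wt u)}{q(\wtt u-\wt u)-p(\wth u-\wt u)}\quad\text{for Q1}.
\end{equation}
On the backgrounds of \cite{SZ} it equals $(a+b)/(a-b)$, where $a$ and $b$ parametrize $p$ and $q$. We show that \emph{every regular solution for which $\sigma$ tends to a non-real number at infinity is rational}, and we list these solutions. As in \cite{SZ}, a rational solution may contain the plane wave factors of its background. We also allow different rational expressions for even and odd $n+m$. The Casoratians of \cite{SZ,ZZ,ZhZ} come from an expansion at one branch point of the spectral parameter, whereas the complete list needs expansions at both.

The closest results that we know are continuous ones. The rational solutions of KdV were described in \cite{AMM,AM}, and Liu, Wei and Yang \cite{LWY} proved by inverse scattering that lump type travelling waves of KP-I are rational. Our proof rests on the fact that a squared eigenfunction satisfies a discrete Cauchy--Riemann equation with weight $\sigma$, whose bounded solutions form a finite-dimensional space. Several ingredients are borrowed. Discrete Cauchy--Riemann equations arise by linearizing the cross-ratio equation \cite{BMS}, and the area identity that we use for them is standard (see \cite{Sk}). Matrices that are polynomial in the spectral parameter and are preserved by a Lax pair go back to Novikov \cite{No}. The description of rational wave functions by linear conditions is due to Krichever \cite{Kr}. The links from H3 and Q1 to the lattice KdV equation are forms of known Miura and B\"acklund transformations \cite{NQC,At,NAH}.

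Section~\ref{s2} contains notation and two lemmas. In Section~\ref{s3} we prove the classification for the lattice KdV equation and show that it fails for real limits. Sections~\ref{s4} and~\ref{s5} treat H3 and Q1.

\section{Preliminary}\label{s2}

Lattice functions are complex valued and are defined on all of $\ZZ^2$. We write $u=u_{n,m}$, $\wt u=u_{n+1,m}$, $\wh u=u_{n,m+1}$ and $r=|n|+|m|$. Limits of lattice functions refer to $r\to\infty$ unless stated otherwise. The two equations are
\begin{gather}
\mathrm{H3}\equiv p(u\wt u+\wh u\wth u)-q(u\wh u+\wt u\wth u)+\delta(p^2-q^2)=0,\label{H3}\\
\mathrm{Q1}\equiv p(u-\wh u)(\wt u-\wth u)-q(u-\wt u)(\wh u-\wth u)+\delta^2pq(p-q)=0.\label{Q1}
\end{gather}
Here $pq\ne0$, with $p^2\ne q^2$ for H3 and $p\ne q$ for Q1. A solution is \emph{regular} if its edge biquadratics vanish nowhere. These are $u\wt u+\delta p$ and $u\wh u+\delta q$ for H3, and $(\wt u-u)^2-\delta^2p^2$ and $(\wh u-u)^2-\delta^2q^2$ for Q1.

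Both equations will be reduced to Hirota's lattice KdV equation \cite{Hi},
\begin{equation}\label{kdv}
\wth w-w=\kappa\Big(\frac1{\wt w}-\frac1{\wh w}\Big),\qquad \kappa=a^2-b^2\neq0,
\end{equation}
where $w$ has no zeros. For this equation we put $\sigma=\kappa/(w\wt w)$. The associated linear problem is
\begin{equation}\label{lin}
\wt\psi-\wh\psi=w\psi,\qquad \wth\psi=\frac\kappa w\,\wt\psi+(\lambda-a^2)\psi .
\end{equation}
Equation \eqref{kdv} and $\sigma$ are invariant under the scaling
\begin{equation}\label{scal}
w\mapsto t^{(-1)^{n+m}}w,\qquad t\in\CC\setminus\{0\},
\end{equation}
which multiplies $\psi$ by $t$ where $n+m$ is odd. Given the first equation in \eqref{lin}, the second is equivalent to either of
\begin{equation}\label{lin2}
\wth\psi=\frac\kappa w\,\wh\psi+(\lambda-b^2)\psi,\qquad w\wth\psi=(a^2-\lambda)\wh\psi-(b^2-\lambda)\wt\psi .
\end{equation}
Also $\wtt\psi=W\wt\psi+(\lambda-a^2)\psi$, where $W=\wt w+\kappa/w$. Computing $\psi_{n+2,m+1}$ in two ways gives $(\wh W-w-\kappa/\wt w)\wth\psi=0$. Hence \eqref{kdv} holds as soon as at each site some solution of \eqref{lin} is non-zero.

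Put $X=w\wt w$, $Y=w\wh w$ and $\mathbf v=(\psi,\wt\psi/w)^T$. Then \eqref{lin} reads
\begin{equation}\label{lax}
\wt{\mathbf v}=\frac1{\wt w}L_1\mathbf v,\quad \wh{\mathbf v}=\frac1{\wh w}L_2\mathbf v,\qquad
L_1=\begin{pmatrix}0&X\\ \lambda-a^2&X+\kappa\end{pmatrix},\quad
L_2=\begin{pmatrix}-Y&Y\\ \lambda-a^2&\kappa\end{pmatrix},
\end{equation}
with $\det L_1=X(a^2-\lambda)$ and $\det L_2=Y(b^2-\lambda)$. This system is compatible when \eqref{kdv} holds. Its solution space is then two-dimensional for $\lambda\neq a^2,b^2$.

Let $\psi$ and $\phi$ solve \eqref{lin} with spectral parameters $\lambda$ and $\lambda'$. We define
$\langle\psi,\phi\rangle=\psi\wt\phi-\wt\psi\phi=\psi\wh\phi-\wh\psi\phi$. By \eqref{lin} and \eqref{lin2},
\begin{equation}\label{wr}
\begin{aligned}
\langle\psi,\phi\rangle_{n+1,m}&=(a^2-\lambda)\psi\wt\phi-(a^2-\lambda')\wt\psi\phi,\\
\langle\psi,\phi\rangle_{n,m+1}&=(b^2-\lambda)\psi\wh\phi-(b^2-\lambda')\wh\psi\phi .
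\end{aligned}
\end{equation}
For $\lambda=\lambda'$, the function $\langle\psi,\phi\rangle$ is therefore a constant multiple of $(a^2-\lambda)^n(b^2-\lambda)^m$.

Next we introduce the Casoratians. Assume $ab\neq0$. Fix integers $N,M\ge0$ and odd polynomials
\[
\gamma(k)=\sum_{j=1}^N\gamma_jk^{2j-1},\qquad \eta(z)=\sum_{j=1}^M\eta_jz^{2j-1},
\]
and put $d=N+M$. Define $\alpha_h$ and $\beta_h$, which vanish for $h<0$, by
\[
\Big(1+\frac ka\Big)^n\Big(1+\frac kb\Big)^me^{-\gamma(k)}=\sum_{h\ge0}\alpha_hk^h,\qquad
\Big(1+\frac ak\Big)^n\Big(1+\frac bk\Big)^me^{-\eta(1/k)}=\sum_{h\ge0}\beta_hk^{-h}.
\]
We abbreviate
\[
x=\alpha_1=\frac na+\frac mb-\gamma_1,\qquad y=\beta_1=an+bm-\eta_1,
\]
with $\gamma_1=0$ if $N=0$ and $\eta_1=0$ if $M=0$. Let $I=(i_1,\dots,i_{N'})$ and $H=(h_1,\dots,h_{M'})$ each consist of distinct non-negative integers, with $N'+M'=d+1$. We set
\begin{gather*}
|I;H|=|\varphi(0),\varphi(1),\dots,\varphi(d)|,\\
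\varphi(l)=(\alpha_{i_1-l},\dots,\alpha_{i_{N'}-l},\beta_{h_1-d+l},\dots,\beta_{h_{M'}-d+l})^T .
\end{gather*}
Finally, let $\nu(I)=\sum_j i_j-N'(N'-1)/2$, and define $\nu(H)$ in the same way.

\begin{lemma}\label{L1}
As a polynomial in $n,m,\gamma_1,\eta_1$, the Casoratian $|I;H|$ has top homogeneous part $Cx^{\nu(I)}y^{\nu(H)}$, where $C\neq0$ depends only on $I$ and $H$. If $a/b\notin\RR$, then $|I;H|=Cx^{\nu(I)}y^{\nu(H)}(1+O(1/r))$.
\end{lemma}

\begin{proof}
The top parts of $\alpha_h$ and $\beta_h$ are $x^h/h!$ and $y^h/h!$. Take the Laplace expansion along the first $N'$ rows. The term that uses a set $J$ of columns in these rows has degree at most
\[
\sum_j i_j-\sum_{l\in J}l+\sum_j h_j-\sum_{l\notin J}(d-l).
\]
This bound is largest only for $J=\{0,\dots,N'-1\}$. The top coefficient of that term is, up to sign, the product of
\[
\det\Big(\frac1{(i_j-l)!}\Big)=\frac{\prod_{j<j'}(i_{j'}-i_j)}{\prod_j i_j!}\ne0
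\]
and the same expression for $H$. If $a/b\notin\RR$, then $|x|$ and $|y|$ are comparable to $r$ for large $r$, which gives the last claim.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $\sigma\to\sigma_0\notin\RR$. Then the bounded solutions of
\begin{equation}\label{CR}
\wth\xi-\xi=-\sigma(\wt\xi-\wh\xi)
\end{equation}
form a finite-dimensional space.
\end{lemma}

\begin{proof}
Write $D_+\xi=\wth\xi-\xi$ and $D_-\xi=\wt\xi-\wh\xi$. If $\zeta$ has finite support, then
\begin{equation}\label{area}
\sum_{\ZZ^2}\operatorname{Im}\big(D_+\zeta\,\overline{D_-\zeta}\big)=0 .
\end{equation}
Indeed, each summand is the sum of $\operatorname{Im}(\overline{\zeta(P)}\zeta(P'))$ over the four oriented edges $PP'$ of a square, and every edge occurs once in each direction.

Choose $c_0>0$ and a finite set $S$ outside which $\operatorname{Im}\sigma$ has constant sign and modulus at least $c_0$. Let $\xi$ be a bounded solution with $D_-\xi=0$ on $S$. Define $\theta$ to be $1$ for $r\le T$, $2-\log r/\log T$ for $T\le r\le T^2$, and $0$ for $r\ge T^2$. Then
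\[
D_\pm(\theta\xi)=\theta D_\pm\xi+e_\pm,\qquad e:=\|e_+\|+\|e_-\|=O\big((\log T)^{-1/2}\big),
\]
with norms taken in $\ell^2(\ZZ^2)$. Insert $\zeta=\theta\xi$ into \eqref{area} and use \eqref{CR}. Since $\sigma$ is bounded, we get
\[
c_0\|\theta D_-\xi\|^2\le C\big(e\,\|\theta D_-\xi\|+e^2\big)
\]
with $C$ independent of $T$. Letting $T\to\infty$ gives $D_-\xi=0$, and then $D_+\xi=0$. So $\xi$ depends only on the parity of $n+m$. The dimension is therefore at most $|S|+2$.
\end{proof}

\section{Rational solutions for the lattice KdV equation}\label{s3}

Until Section~\ref{s33} we assume that
\[
\sigma_0=\frac{a+b}{a-b}\notin\RR,
\]
which means that $a/b\notin\RR$. We put $\lambda=k^2$ and $E(k)=(a+k)^n(b+k)^m$. For functions of $k$ we use the bracket
\[
[\chi,\phi]=\chi(k)\phi(-k)-\chi(-k)\phi(k).
\]

\subsection{Casoratian solutions}

Fix data $(N,M,\varepsilon,\gamma,\eta)$ with $\varepsilon\in\{0,1\}$. A site is called \emph{even} if $n+m\equiv\varepsilon\pmod2$ and \emph{odd} otherwise. Let $I_N=(1,3,\dots,2N-1)$ and
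\begin{alignat*}{3}
H_M&=(1,3,\dots,2M-1),&\qquad h_*&=0&\qquad&\text{at even sites},\\
H_M&=(0,2,\dots,2M-2),& h_*&=2M&&\text{at odd sites}.
\end{alignat*}
We define
\begin{equation}\label{f}
f=|I_N;H_M,h_*|,\qquad R(k)=\frac{F(k)}f,\qquad \Psi(k)=R(k)E(k),
\end{equation}
where $F(k)$ is the determinant $f$ with its last row replaced by $(1,k,\dots,k^d)$. The data are \emph{admissible} if $f$ has no zeros on $\ZZ^2$. By Lemma~\ref{L1}, this excludes only countably many algebraic hypersurfaces in the space of $(\gamma,\eta)$.

The rows of $f$ express conditions at $k=0$ and $k=\infty$. Let $\chi$ be a Laurent series in $1/k$. Split $k^{-d}e^{-\eta(1/k)}\chi=G_0+G_1$, where $G_0$ contains the powers $k^i$ with $i\equiv\varepsilon\pmod 2$ and $G_1$ contains the others. Put
\[
\chi^\sharp=G_0+k^{2M}G_1 .
\]
The map $\sharp$ commutes with multiplication by even functions of $k$. The bracket of two series of the same parity vanishes, so
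\begin{equation}\label{sharp}
[\chi,\phi]=(-1)^dk^{2N}[\chi^\sharp,\phi^\sharp].
\end{equation}
Let $\mathcal H_{n,m}$ be the space of functions $\chi=S(k)E(k)$, with $S$ a polynomial, such that
\begin{itemize}
\item[(i)] the Taylor series of $e^{-\gamma}\chi$ at $k=0$ has no terms $k,k^3,\dots,k^{2N-1}$;
\item[(ii)] $\chi^\sharp=O(k^{n+m})$ at $k=\infty$.
\end{itemize}
If $\chi$ and $\phi$ both satisfy (i), then $[\chi,\phi]=O(k^{2N+1})$ at $k=0$.

Condition (ii) forces $\deg S\le d$. For $S=\sum_{l=0}^dS_lk^l$ we have
\[
k^{-d}e^{-\eta(1/k)}\chi=k^{n+m}\sum_{h\ge0}B_hk^{-h},\qquad B_h=\sum_l\beta_{h-d+l}S_l .
\]
Thus (ii) says that $B_h=0$ for $h\in H_M$, and the coefficient of $k^{n+m}$ in $\chi^\sharp$ is $B_{h_*}$. Condition (i) says that $\sum_l\alpha_{i-l}S_l=0$ for $i\in I_N$. Cramer's rule now gives the following statement.
\begin{itemize}
\item[(U)] $f_{n,m}\ne0$ if and only if no non-zero $\chi\in\mathcal H_{n,m}$ has $\chi^\sharp=O(k^{n+m-1})$. In that case $\mathcal H_{n,m}$ is spanned by $\Psi$, and $\Psi^\sharp=k^{n+m}(1+O(1/k))$.
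\end{itemize}

\begin{theorem}\label{T1}
For admissible data, the function
\begin{equation}\label{w}
w=(-1)^M(a-b)\frac{f\wth f}{\wt f\,\wh f}
\end{equation}
solves \eqref{kdv} and has $\sigma=\sigma_0+O(1/r)$. The function $\Psi$ solves \eqref{lin}, and
\begin{equation}\label{PP}
[\Psi,\wt\Psi]=-2(-1)^dk^{2N+1}E(k)E(-k).
\end{equation}
\end{theorem}

\begin{proof}
The quotient $[\Psi,\wt\Psi]/(E(k)E(-k))$ is a polynomial divisible by $k^{2N+1}$. By \eqref{sharp} and (U), its leading term is $-2(-1)^dk^{2N+1}$. This proves \eqref{PP} and shows that $\Psi$ and $\wt\Psi$ are linearly independent.

Since the leading terms cancel, we have
\[
\wt\Psi-\wh\Psi\in\mathcal H_{n,m},\qquad \wth\Psi-(\lambda-a^2)\Psi\in\mathcal H_{n+1,m},\qquad \wth\Psi-(\lambda-b^2)\Psi\in\mathcal H_{n,m+1}.
\]
By (U) these functions equal $w\Psi$, $w'\wt\Psi$ and $w''\wh\Psi$, with coefficients independent of $k$. Subtracting the third relation from the second gives $\kappa\Psi=(w'-w'')\wt\Psi+ww''\Psi$. Hence $w\ne0$ and $w'=w''=\kappa/w$. So \eqref{lin} holds, and \eqref{kdv} follows.

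To identify $w$, put $k=-a$ in $(a+k)\wt R-(b+k)\wh R=wR$. This gives $wR(-a)=(a-b)\wh R(-a)$. In $F(-a)$, add $a$ times column $l-1$ to column $l$, for $l=d,\dots,1$. The last row becomes $(1,0,\dots,0)$. Moreover
\[
\alpha_{h-1}+a\alpha_h=a\wt\alpha_h,\qquad \beta_{h+1}+a\beta_h=\wt\beta_{h+1}.
\]
So the remaining minor is $a^N$ times the minor that arises when $\wt f$ is expanded along its row $(0,\dots,0,1)$. It follows that $F(-a)=(-1)^{d+M}a^N\wt f$ at even sites and $F(-a)=(-1)^da^N\wt f$ at odd sites. This proves \eqref{w}. Finally,
\[
\sigma=\sigma_0\,\frac{f_{n+2,m}}{f_{n,m}}\cdot\frac{f_{n,m+1}}{f_{n+2,m+1}} .
\]
Each fraction involves two sites of the same parity, so it is $1+O(1/r)$ by Lemma~\ref{L1}.
\end{proof}

By (i) we can write
\begin{equation}\label{Psi12}
e^{-\gamma(k)}\Psi(k)=\Psi_1(\lambda)+k^{2N+1}\Psi_2(\lambda),
\end{equation}
where $\Psi_1$ and $\Psi_2$ are holomorphic for $\lambda\ne a^2,b^2$. Both solve \eqref{lin}, and \eqref{PP} becomes
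\begin{equation}\label{W12}
\langle\Psi_1,\Psi_2\rangle=(-1)^d(a^2-\lambda)^n(b^2-\lambda)^m .
\end{equation}
So they form a basis of solutions for every $\lambda\ne a^2,b^2$, including $\lambda=0$.

\subsection{Completeness}

In this subsection $w$ is an arbitrary solution of \eqref{kdv} with $\sigma\to\sigma_0$, that is, with $X\to(a-b)^2$. Multiplying \eqref{kdv} by $\wh w$ gives $Y(X+\kappa)=X(\wh X+\kappa)$. Since $X+\kappa\to2a(a-b)\ne0$, we also have $Y\to(a-b)^2$. Hence $L_1$ and $L_2$ have limits $L_1^\infty$ and $L_2^\infty$. For $\mathbf e(k)=(a-b,a+k)^T$,
\begin{equation}\label{eig}
L_1^\infty\mathbf e(k)=(a-b)(a+k)\mathbf e(k),\qquad L_2^\infty\mathbf e(k)=(a-b)(b+k)\mathbf e(k).
\end{equation}
A lattice function $\Pi$ with values in traceless $2\times2$ matrices is called \emph{flat} if
\[
\wt\Pi L_1=L_1\Pi,\qquad \wh\Pi L_2=L_2\Pi .
\]

\begin{lemma}\label{L3}
If $\Pi$ is flat, then $\xi=\Pi_{11}$ solves \eqref{CR}, and
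\begin{equation}\label{off}
(1+\sigma)\wt\Pi_{12}=-(\xi+\wt\xi),\qquad X\,\Pi_{21}=(\lambda-a^2)\wt\Pi_{12}.
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{off} are the first row of $\wt\Pi L_1=L_1\Pi$. Put $\mu=\lambda-a^2$, $\Pi_{12}=wg$ and $\Pi_{21}=h/w$. The diagonal entries of the two flatness conditions are
\begin{alignat*}{2}
h&=\mu\wt g,&\qquad \wt h-\mu g&=W(\wt\xi-\xi),\\
h-\mu\wh g&=-w(\wh\xi-\xi),& \wh h-\mu g&=\frac\kappa w(\wh\xi-\xi).
\end{alignat*}
The left pair gives $\mu(\wt g-\wh g)=-w(\wh\xi-\xi)$. Shift the right pair, eliminate $\wth h$, and use $\wh W=w+\kappa/\wt w$. This gives
\[
\mu(\wt g-\wh g)=w(\wth\xi-\wh\xi)+\frac\kappa{\wt w}(\wt\xi-\wh\xi).
\]
Comparing the two expressions yields \eqref{CR}.
\end{proof}

\begin{lemma}\label{L4}
Let $k\ne0,\pm a,\pm b$. There is a flat $\Pi^k$, with eigenvalues $\pm1$, that converges to the matrix acting as $\pm1$ on $\mathbf e(\pm k)$. In particular $\Pi^k_{11}\to-a/k$. Every bounded flat function at $\lambda=k^2$ is a constant multiple of $\Pi^k$.
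\end{lemma}

\begin{proof}
Since $a/b\notin\RR$, the numbers $k/a$ and $k/b$ are not both purely imaginary. We assume $|a+k|\ne|a-k|$; in the other case the two lattice directions exchange roles. Choose a coordinate $z$ on the projective line in which $L_1^\infty$ acts as $z\mapsto\rho z$ with $0<|\rho|<1$. The points $0$ and $\infty$ are the lines of $\mathbf e(\pm k)$, and $L_2^\infty$ fixes both.

There is $\theta<1$ such that, for large $r$, the matrix $L_1$ maps the disc $|z|\le1$ into itself with Lipschitz constant $\theta$. The matrix $L_1^{-1}$ does the same for the disc $|1/z|\le1$. Along an orbit of $L_1$ in the first disc we have
\begin{equation}\label{contr}
|\wt z|\le\theta|z|+o(1),\qquad r\to\infty .
\end{equation}
By the contraction principle, each lattice row carries exactly one orbit $z^0$ that stays in $|z|\le1$ as $n\to-\infty$. By \eqref{contr}, $z^0\to0$ as $n\to-\infty$, and also as $|m|\to\infty$ uniformly in $n$. The matrix $L_2$ takes this orbit to an orbit on the next row that tends to $0$ as $n\to-\infty$. By uniqueness, $z^0$ is invariant under both $L_1$ and $L_2$.

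In the same way, each row carries exactly one orbit $z^\infty$ that stays in $|1/z|\le1$ as $n\to+\infty$. It is invariant under both matrices. It tends to $\infty$ as $n\to+\infty$, and as $|m|\to\infty$ uniformly in $n$.

The fields $z^0$ and $z^\infty$ differ for large $|m|$, and hence everywhere. By the uniqueness of $z^\infty$, on each row $z^0$ visits $|z|<1$ at arbitrarily large $n$. Then \eqref{contr} gives $z^0\to0$ as $n\to+\infty$. The same argument applies to $z^\infty$ as $n\to-\infty$. We have thus found two invariant line fields, everywhere distinct, that converge to the lines of $\mathbf e(\pm k)$ as $r\to\infty$. Let $\Pi^k$ act on them as $\pm1$.

Span the two lines by vectors converging to $\mathbf e(\pm k)$. In this basis $L_1$ and $L_2$ are diagonal. So the diagonal entries of a flat function are constant, while each step in $n$ multiplies its off-diagonal entries by non-zero factors tending to $\rho^{\pm1}$. If the function is bounded as $n\to\pm\infty$, these entries vanish.
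\end{proof}

The next lemma is the step at which the dependence on $k$ becomes algebraic.

\begin{lemma}\label{L5}
System \eqref{lin} has a solution $\psi(k)$ such that $\psi/E$ is a polynomial in $k$ at every site and
\begin{equation}\label{mono}
[\psi,\wt\psi]=Ck^{2N+1}E(k)E(-k)
\end{equation}
for some $C\ne0$ and $N\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a flat function that is polynomial in $\lambda$.}
By Lemma~\ref{L2}, the bounded solutions of \eqref{CR} have a finite basis $\zeta_1,\dots,\zeta_D$. We may choose it, together with sites $P_1,\dots,P_D$, so that $\zeta_i(P_j)=\delta_{ij}$. Note that \eqref{CR} does not contain $\lambda$.

For $\lambda\ne a^2,b^2$, a flat function is determined by its value at the origin, which is arbitrary. The conditions
\[
\Pi_{11}(n,m)=\sum_{i=1}^D\zeta_i(n,m)\,\Pi_{11}(P_i),\qquad (n,m)\in\ZZ^2,
\]
form a homogeneous linear system for the three independent entries of that value. Its coefficients are rational in $\lambda$, with finite poles only at $a^2$ and $b^2$. By Lemmas~\ref{L3} and~\ref{L4}, the system has a non-zero solution for every $\lambda\ne0,a^2,b^2$. So all its $3\times3$ minors vanish identically, and it has a non-zero solution $\Pi(\lambda)$ over $\CC(\lambda)$.

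Outside a finite set, $1+\sigma$ and $X$ are bounded away from zero. By \eqref{off}, $\Pi(\lambda)$ is therefore a finite sum of bounded lattice functions multiplied by rational functions of $\lambda$. Clear the denominators and divide by the greatest common divisor of all entries at all sites. Then $\Pi(\lambda)$ is a polynomial in $\lambda$ with bounded coefficients. It is flat for all $\lambda\in\CC$, and there is no $\lambda$ at which it vanishes at every site.

By Lemma~\ref{L4}, $\Pi(k^2)=\omega(k)\Pi^k$ with $\omega(k)\ne0$ for $k\ne0,\pm a,\pm b$. By interpolation, the coefficients of $\Pi(\lambda)$ converge as $r\to\infty$. So the limit $\Pi^\infty(\lambda)$ exists for all $\lambda$ and is a polynomial. Hence
\[
\omega(k)=-\frac ka\,\Pi^\infty_{11}(k^2)
\]
is an odd polynomial. For all $k$, the eigenvalues of $\Pi(k^2)$ are $\omega(\pm k)$, and $\Pi^\infty(k^2)\mathbf e(k)=\omega(k)\mathbf e(k)$.

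\emph{Step 2: the points $k=\pm a,\pm b$.}
Let $\lambda=a^2$, so that $L_1$ has rank one and $L_2$ is invertible. The matrix $\Pi(n,m)$ preserves the kernel of $L_1(n,m)$ and the image of $L_1(n-1,m)$. By \eqref{eig} these lines converge to the lines of $\mathbf e(-a)$ and $\mathbf e(a)$, so they are distinct for large $r$.

If $\omega(a)=0$, then $\Pi$ is nilpotent. Having two invariant lines, it vanishes for large $r$, and by transport with $L_2$ it vanishes everywhere. This contradicts Step~1, so $\omega(a)\ne0$.

The eigenvalue of $\Pi$ on $\ker L_1$ is one of $\omega(\pm a)$, and it converges to $\omega(-a)$. It is independent of $m$, because $L_2$ maps $\ker L_1$ onto $\ker\wh L_1$. So it equals $\omega(-a)$ at every site. Since $L_1$ maps the other eigenline onto its image, we obtain
\begin{equation}\label{kerim}
\ker L_1=\ker\big(\Pi-\omega(-a)\big),\qquad \operatorname{im}L_1=\ker\big(\wt\Pi-\omega(a)\big)\qquad\text{at }\lambda=a^2 .
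\end{equation}
The same argument gives $\omega(b)\ne0$ and the analogue of \eqref{kerim} for $L_2$ at $\lambda=b^2$.

\emph{Step 3: the wave function.}
At the origin, take an eigenvector $\mathbf v(k)$ of $\Pi(k^2)$ with eigenvalue $\omega(k)$ whose components are coprime polynomials in $k$. Extend it by \eqref{lax}, and let $\psi$ be its first component. At every site, $\mathbf z=\mathbf v/E$ is an eigenvector with the same eigenvalue, and
\[
\wt{\mathbf z}=\frac{L_1\mathbf z}{\wt w\,(a+k)},\qquad \mathbf z=\frac{(\operatorname{adj}L_1)\,\wt{\mathbf z}}{w\,(a-k)} .
\]
By \eqref{kerim}, the first numerator vanishes at $k=-a$ if $\mathbf z$ is polynomial, and the second vanishes at $k=a$ if $\wt{\mathbf z}$ is polynomial. The $m$ direction is treated in the same way. So $\mathbf z$ is polynomial at every site.

At the origin, $[\psi,\wt\psi]=w\det(\mathbf v(k),\mathbf v(-k))$ is an odd polynomial. It has no zero with $k\ne0$, because there $\omega(k)\ne\omega(-k)$. Hence it equals $Ck^{2N+1}$, and \eqref{wr} gives \eqref{mono}.
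\end{proof}

We now come to the main result for the lattice KdV equation.

\begin{theorem}\label{T2}
A solution of \eqref{kdv} satisfies $\sigma\to\sigma_0\notin\RR$ if and only if, up to the scaling \eqref{scal}, it is given by \eqref{w} for some admissible data $(N,M,\varepsilon,\gamma,\eta)$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{T1}. For the other, take $\psi$ and $N$ from Lemma~\ref{L5}.

\emph{The point $k=0$.}
By construction, one of $\psi_{0,0}$ and $\psi_{1,0}$ is non-zero at $k=0$. Call it $\psi_*$. Let $\gamma$ be the odd part of $\log(\psi_*(k)/\psi_*(0))$, truncated after the term $k^{2N-1}$. Each $\psi_{n,m}$ is a combination of $\psi_{0,0}$ and $\psi_{1,0}$ whose coefficients are even in $k$ and regular at $0$. So $[\psi_{n,m},\psi_*]=O(k^{2N+1})$ by \eqref{mono}. Thus $\psi_{n,m}/\psi_*$ and $e^{-\gamma}\psi_*$ are both even modulo $k^{2N+1}$, and $\psi_{n,m}$ satisfies (i).

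\emph{The point $k=\infty$.}
Let $\phi$ be a solution of \eqref{lin} in Laurent series in $1/k$. Each lattice shift multiplies the vector $k^{-n-m}(\phi,\wt\phi/k)^T$ by a matrix of the form
\begin{equation}\label{swap}
\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(1/k).
\end{equation}
Put $d=\max(\deg\psi_{0,0},\deg\psi_{1,0}-1)$. Then \eqref{mono} shows that $M=d-N\ge0$. By \eqref{swap},
\[
\psi=k^{d+n+m}\big(c_{n+m}+O(1/k)\big),
\]
where $c_j$ depends only on the parity of $j$ and $(c_0,c_1)\ne(0,0)$. Choose $\varepsilon$ with $c_\varepsilon\ne0$. Let $\eta(1/k)$ be the odd part of $\log(k^{-d-\varepsilon}\psi_{\varepsilon,0}/c_\varepsilon)$, truncated after the term $k^{1-2M}$. The data are now fixed, and
\[
\psi^\sharp_{\varepsilon,0}=k^\varepsilon\big(c_\varepsilon+O(1/k)\big).
\]
Write $\psi^\sharp_{\varepsilon+1,0}=G_0+k^{2M}G_1$. By parity, $G_0=O(k^\varepsilon)$. Therefore
\[
[\psi^\sharp_{\varepsilon,0},\psi^\sharp_{\varepsilon+1,0}]=\pm2c_\varepsilon k^{\varepsilon+2M}G_1\big(1+O(1/k)\big)+O(k^{2\varepsilon}).
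\]
By \eqref{sharp} and \eqref{mono}, the left-hand side has exact order $k^{2\varepsilon+1}$. Hence $\psi^\sharp_{\varepsilon+1,0}=k^{\varepsilon+1}(c'+O(1/k))$ with $c'\ne0$.

The series $\psi^\sharp$ also solves \eqref{lin}. By \eqref{swap}, $k^{-n-m}\psi^\sharp$ equals $c_\varepsilon+O(1/k)$ at all even sites and $c'+O(1/k)$ at all odd sites. Divide $\psi$ by $c_\varepsilon$ at even sites and by $c'$ at odd sites. This changes $w$ by a scaling \eqref{scal}. After it, $\psi\in\mathcal H_{n,m}$ and $\psi^\sharp=k^{n+m}(1+O(1/k))$ at every site.

\emph{Admissibility.}
Let $\chi\in\mathcal H_{n,m}$ have $\chi^\sharp=O(k^{n+m-1})$, and let $\phi$ be $\psi$ or $\wt\psi$. The quotient $[\chi,\phi]/(E(k)E(-k))$ is a polynomial divisible by $k^{2N+1}$. By \eqref{sharp} its degree is at most $2N$, so it vanishes. Thus $[\chi,\psi]=[\chi,\wt\psi]=0$. Since $[\psi,\wt\psi]\ne0$, this forces $\chi=0$. By (U), the data are admissible and $\psi=\Psi$. Hence $w$ is given by \eqref{w}.
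\end{proof}

\begin{remark}\label{Rem}
By Lemma~\ref{L1}, $|w|$ is comparable to $r^{-2M}$ at even sites and to $r^{2M}$ at odd sites. So $M$ is determined by the solution, and the rows of $f$ that come from $k=\infty$ cannot be omitted from the classification.
\end{remark}

\begin{remark}
The theorem also covers H1, written as $(\wt u-\wh u)(\wth u-u)=\kappa$. Here $w=\wt u-\wh u$ solves \eqref{kdv}, and $w$ determines $u$ up to one additive constant on each sublattice. Expand $\Psi^\sharp=k^{n+m}(1+u_*/k+\cdots)$. Then \eqref{lin} gives $\wt u_*-\wh u_*=w$ and $\wth u_*-u_*=\kappa/w$ for the function \eqref{w}. So every solution of H1 for which $(\wth u-u)/(\wtt u-\wth u)$ has a non-real limit is rational on each sublattice.
\end{remark}

\subsection{Real limits}\label{s33}

The hypothesis $\sigma_0\notin\RR$ cannot be removed. We show this with the direct linearization of \cite{NQC}. The values $\sigma_0=0,\pm1$ are left out because they correspond to the degenerate cases $a=-b$ and $ab=0$.

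\begin{proposition}\label{P}
For every real $\sigma_0\ne0,\pm1$, equation \eqref{kdv} has a solution with $\sigma\to\sigma_0$ for which $\sigma$ is not given by rational functions on the two sublattices.
\end{proposition}

\begin{proof}
After multiplying $w,a,b$ by a common constant, we may take $a,b$ real and non-zero. Let $\Gamma$ be the segment from $\mathrm i$ to $2\mathrm i$. On $\Gamma$ the function $\rho(k)=E(k)/E(-k)$ has modulus one. Let $\mu$ be a complex measure on $\Gamma$ of total variation less than one, with a smooth density that vanishes near the endpoints. For each polynomial $T$, which we call the free term, the equation
\[
\frac{\phi(k)}{E(k)}=T(k)+\int_\Gamma\frac{\phi(s)\,d\mu(s)}{E(-s)(k+s)},\qquad k\in\Gamma,
\]
has a unique continuous solution, given by the Neumann series. Let $\psi=E\chi$ be the solution with free term $1$, and put $v=\int\rho\chi\,d\mu$. The function $\chi$ and each of its $k$-derivatives are bounded uniformly in $(n,m)$.

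In the equation at $(n,m)$, the functions $\wt\psi$ and $\wh\psi$ have free terms $k+a+\wt v$ and $k+b+\wh v$. In the equation at $(n+1,m)$, the functions $\wth\psi$ and $(k^2-a^2)\psi$ have free terms $k+b+\wth v$ and $k-a+v$. By uniqueness,
\[
\wt\psi-\wh\psi=w\psi,\qquad \wth\psi-(k^2-a^2)\psi=w'\wt\psi,
\]
where $w=a-b+\wt v-\wh v$ and $w'=a+b+\wth v-v$. By symmetry, $\wth\psi-(k^2-b^2)\psi=w'\wh\psi$. Hence $ww'=\kappa$, and $w$ solves \eqref{kdv}.

Write $\rho(\mathrm i\tau)=e^{\mathrm i\theta(\tau)}$, so that
\[
\theta'(\tau)=\frac{2an}{a^2+\tau^2}+\frac{2bm}{b^2+\tau^2}.
\]
The coefficients of $n$ and $m$ have a non-vanishing Wronskian on $[1,2]$, and $\theta'',\theta'''=O(r)$. So $[1,2]$ splits into boundedly many intervals, on each of which $|\theta'|\ge c_0r$ or $|\theta''|\ge c_0r$, with a fixed $c_0>0$. On intervals of the first kind we integrate by parts. On those of the second kind, van der Corput's lemma \cite[Ch.~VIII]{St} bounds $|\int e^{\mathrm i\theta}g\,d\tau|$ by $Cr^{-1/2}\|g\|_{C^1}$. Thus $v=O(r^{-1/2})$ and $\sigma\to\sigma_0$.

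For fixed $m$, repeated integration by parts shows that $\sigma-\sigma_0$ decays faster than every power of $n$. If $\sigma$ were rational on each sublattice, it would therefore equal $\sigma_0$ everywhere. But on replacing $\mu$ by $t\mu$ with $t$ small, we find at the origin
\[
w\wt w-(a-b)^2=t(a-b)\int_\Gamma(1+\rho_{1,0})(\rho_{1,0}-\rho_{0,1})\,d\mu+O(t^2).
\]
The integrand has no zeros on $\Gamma$, so this is non-zero for suitable $\mu$ and $t$.
\end{proof}

\section{Rational solutions for H3}\label{s4}

Given $\sigma_0\notin\RR$, choose $a,b,c$ such that
\[
\frac{a+b}{a-b}=\sigma_0,\qquad c^2-a^2=q^2,\qquad c^2-b^2=p^2 .
\]
This is always possible, and $c=0$ is allowed. Here $\kappa=p^2-q^2$. For admissible data and constants $C_1,\dots,C_4$ we put
\begin{equation}\label{pair}
\psi=C_1\Psi_1+C_2\Psi_2,\qquad \phi=C_3\Psi_1+C_4\Psi_2,\qquad \Delta=(-1)^d(C_1C_4-C_2C_3).
\end{equation}

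\begin{theorem}\label{TH3}
Let $\psi,\phi$ be given by \eqref{pair} at $\lambda=c^2$, with $\Delta=2\delta pq$. Then
\begin{equation}\label{uH3}
u=\frac{\psi+(-1)^{n+m}\phi}{2q^np^m}
\end{equation}
solves {\rm H3}. It is regular exactly when $\psi-(-1)^{n+m}\phi$ has no zeros, and then the quantity $\sigma$ in \eqref{sigmas} tends to $\sigma_0$. Conversely, every regular solution of {\rm H3} with $\sigma\to\sigma_0$ has this form.
\end{theorem}

\begin{proof}
Expanding the product gives
\begin{equation}\label{fac}
(q\wt u-p\wh u)(p\wth u-qu)-\kappa(u\wt u+\delta p)=-p\cdot\mathrm{H3}.
\end{equation}
To any two functions $u,U$ we associate
\begin{equation}\label{uU}
\psi=q^np^m(u+U),\qquad \phi=(-q)^n(-p)^m(u-U).
\end{equation}
These solve \eqref{lin} at $\lambda=c^2$ if and only if
\begin{equation}\label{four}
\begin{aligned}
q\wt u-p\wh u&=wU,&\qquad p\wth u-qu&=\frac\kappa w\wt U,\\
q\wt U-p\wh U&=wu,& p\wth U-qU&=\frac\kappa w\wt u .
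\end{aligned}
\end{equation}
In that case
\[
\frac{\langle\psi,\phi\rangle}{(-q^2)^n(-p^2)^m}=2q(U\wt U-u\wt u)=2p(U\wh U-u\wh u).
\]
So $\langle\psi,\phi\rangle_{0,0}=2\delta pq$ is equivalent to
\begin{equation}\label{UU}
U\wt U=u\wt u+\delta p,\qquad U\wh U=u\wh u+\delta q .
\end{equation}
For the functions \eqref{pair}, equations \eqref{four} and \eqref{UU} hold by Theorem~\ref{T1} and \eqref{W12}. Then \eqref{fac} gives H3, and \eqref{UU} gives the criterion for regularity. If $U$ has no zeros, \eqref{four} shows that the quantity in \eqref{sigmas} equals $\kappa/(w\wt w)$, which tends to $\sigma_0$.

Conversely, let $u$ be a regular solution. Identity \eqref{fac} and the symmetries of H3 give
\begin{alignat*}{2}
\kappa(u\wt u+\delta p)&=(q\wt u-p\wh u)(p\wth u-qu),&\qquad
\kappa(\wh u\wth u+\delta p)&=(q\wh u-p\wt u)(pu-q\wth u),\\
\kappa(u\wh u+\delta q)&=(q\wt u-p\wh u)(q\wth u-pu),&
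\kappa(\wt u\wth u+\delta q)&=(q\wh u-p\wt u)(qu-p\wth u).
\end{alignat*}
The product of the first line equals the product of the second. This is the compatibility condition of \eqref{UU}. So \eqref{UU} has a solution $U$ without zeros, unique up to a factor $t^{(-1)^{n+m}}$.

Define $w=(q\wt u-p\wh u)/U$. By \eqref{fac}, $w$ has no zeros and the first line of \eqref{four} holds. The second line follows, because \eqref{UU} gives
\[
U(q\wt U-p\wh U)=u(q\wt u-p\wh u),\qquad \wt U(p\wth U-qU)=\wt u(p\wth u-qu).
\]
Thus the functions \eqref{uU} solve \eqref{lin}. They have no common zero, so $w$ solves \eqref{kdv}. Also $\kappa/(w\wt w)=\sigma\to\sigma_0$. The free factor in $U$ realizes the scaling \eqref{scal}, so by Theorem~\ref{T2} we may choose $U$ such that $w$ is \eqref{w}. Then $\psi$ and $\phi$ have the form \eqref{pair}, and $\Delta=2\delta pq$ by \eqref{W12}.
\end{proof}

For $c\ne0$ we may use $\Psi(\pm c)$ as a basis. Taking $\psi=2A\Psi(c)$ and $\phi=2B\Psi(-c)$, we get from \eqref{PP}
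\begin{equation}\label{ex}
u=A\varrho\,R(c)+B\varrho^{-1}R(-c),\qquad \varrho=\Big(\frac{a+c}q\Big)^n\Big(\frac{b+c}p\Big)^m,
\end{equation}
where $4(-1)^dc^{2N+1}AB=-\delta pq$. For $(N,M)=(1,0)$ we have $f=x$ and $R=k-1/x$. With $\gamma_1=-2/c$, and after a common rescaling of $a,b,c$, this is the explicit rational solution of H3 in \cite{SZ}. The first case that uses both branch points is $(N,M)=(1,1)$. There \eqref{ex} holds with
\[
R(k)=k^2-yk+\frac yx\quad\text{at even sites},\qquad R(k)=\frac{1-xk}{1-xy}\quad\text{at odd sites}.
\]
By Remark~\ref{Rem}, a regular solution of this type cannot be obtained with $M=0$.

\section{Rational solutions for Q1}\label{s5}

\subsection{For arbitrary $\delta$}

Given $\sigma_0\notin\RR$, we now choose $a,b,c$ such that
\[
\frac{a+b}{a-b}=\sigma_0,\qquad a^2-c^2=q,\qquad b^2-c^2=p .
\]
Here $\kappa=q-p$. We write $\Lambda=q^np^m$, $u_1=\wt u-u$ and $u_2=\wh u-u$.

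\begin{theorem}\label{TQ1}
Let $\psi,\phi$ be given by \eqref{pair}, with $\Delta=2\delta$. Then
\begin{equation}\label{uQ1}
u=C_0-\delta(pn+qm)-\frac{pq}\Lambda\,\langle\partial_\lambda\psi,\phi\rangle\Big|_{\lambda=c^2}
\end{equation}
solves {\rm Q1} for every constant $C_0$. It is regular exactly when $\psi\phi$ has no zeros at $\lambda=c^2$, and then the quantity $\sigma$ in \eqref{sigmas} tends to $\sigma_0$. Conversely, every regular solution of {\rm Q1} with $\sigma\to\sigma_0$ has this form.
\end{theorem}

\begin{proof}
Since $u_1+\wt u_2=u_2+\wh u_1$, we have, for either choice of signs,
\begin{equation}\label{facQ}
\mathrm{Q1}=p(u_2\pm\delta q)(\wt u_2\mp\delta q)-q(u_1\pm\delta p)(\wh u_1\mp\delta p).
\end{equation}
Consider the system
\begin{equation}\label{edge}
\begin{aligned}
\psi\wt\phi&=\Lambda\Big(\frac{u_1}p+\delta\Big),&\qquad \wt\psi\phi&=\Lambda\Big(\frac{u_1}p-\delta\Big),\\
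\psi\wh\phi&=\Lambda\Big(\frac{u_2}q+\delta\Big),& \wh\psi\phi&=\Lambda\Big(\frac{u_2}q-\delta\Big).
\end{aligned}
\end{equation}
Differentiate \eqref{wr} with respect to $\lambda$ and put $\lambda=\lambda'=c^2$. This shows that the differences of $\langle\partial_\lambda\psi,\phi\rangle/\Lambda$ in $n$ and $m$ are $-\psi\wt\phi/(q\Lambda)$ and $-\psi\wh\phi/(p\Lambda)$. Since also $\langle\psi,\phi\rangle=2\delta\Lambda$, the function \eqref{uQ1} satisfies \eqref{edge}. By \eqref{facQ}, the identity
\begin{equation}\label{triv}
(\psi\wt\phi)(\wth\psi\wh\phi)=(\psi\wh\phi)(\wth\psi\wt\phi)
\end{equation}
is then Q1. The criterion for regularity is clear from \eqref{edge}. From \eqref{lin} and \eqref{edge} we get
\begin{equation}\label{wQ}
w\psi\phi=\Lambda\Big(\frac{u_1}p-\frac{u_2}q\Big),\qquad
\frac\kappa w\wt\psi\wt\phi=\wt\Lambda\Big(\frac{u_1}p+\frac{\wt u_2}q\Big).
\end{equation}
Divide the second formula by the $n$-shift of the first. This identifies the quantity in \eqref{sigmas} with $\kappa/(w\wt w)$, which tends to $\sigma_0$.

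Conversely, let $u$ be a regular solution. System \eqref{edge} splits into two systems, each involving $\psi$ on one sublattice and $\phi$ on the other. Their compatibility conditions are \eqref{triv} and the same identity with $\psi$ and $\phi$ exchanged. Both hold by \eqref{facQ}. So \eqref{edge} has a solution without zeros.

Define $w$ by the first formula in \eqref{wQ}. Then $\wt\psi-\wh\psi=w\psi$ and $\wt\phi-\wh\phi=w\phi$. The relation $u_1+\wt u_2=u_2+\wh u_1$ becomes
\[
w\wth\phi=q\wh\phi-p\wt\phi,\qquad w\wth\psi=q\wh\psi-p\wt\psi .
\]
If $w$ vanished at a site, we would have $\wt\phi=\wh\phi$ and $p\wt\phi=q\wh\phi$ there, which is impossible. By \eqref{lin2}, $\psi$ and $\phi$ solve \eqref{lin} at $\lambda=c^2$. Hence $w$ solves \eqref{kdv}, and $\kappa/(w\wt w)=\sigma\to\sigma_0$.

We may multiply $\psi$ by a constant on one sublattice and divide $\phi$ by it on the other. This realizes the scaling \eqref{scal}, so by Theorem~\ref{T2} we may assume that $w$ is \eqref{w}. Then $\psi$ and $\phi$ have the form \eqref{pair} with $\Delta=2\delta$. Since \eqref{edge} determines $u$ up to an additive constant, $u$ is given by \eqref{uQ1}.
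\end{proof}

For $c\ne0$, the choice $\psi\propto\Psi(c)$, $\phi\propto\Psi(-c)$ gives solutions on the linear background of the first bilinearization in \cite{SZ}. The choice $\psi,\phi=A\Psi(c)\pm B\Psi(-c)$ gives solutions on the exponential background of the second.

\begin{remark}
The first halves of the proofs of Theorems~\ref{TH3} and~\ref{TQ1} turn any solution $w$ of \eqref{kdv} into solutions of H3 and Q1. These can be chosen regular, since only countably many lines in the solution space of \eqref{lin} consist of functions with a zero. They then have the same $\sigma$ as $w$. By Proposition~\ref{P}, both classifications fail for every real $\sigma_0\ne0,\pm1$.
\end{remark}

\subsection{For $\delta=0$}

For $\delta=0$, Q1 says that every elementary quadrilateral has cross-ratio $p/q$. When $p/q=-1$, its solutions are the discrete conformal maps of Bobenko and Pinkall \cite{BP}. Let $s^2=p/q$. Then $z=sn+m$ is a solution, and it plays the role of the identity map. Squares correspond to $s=\pm\mathrm i$.

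\begin{corollary}
Let $s\notin\RR$, and let $u$ be a regular solution of {\rm Q1} with $\delta=0$ such that $(\wt u-u)/(\wh u-u)\to s$. Then $u$ is a rational function of $(n,m)$ on each sublattice, and
\[
\wh u-u=Kz^{2j}\big(1+O(1/r)\big)
\]
for some $K\ne0$ and $j\in\ZZ$. Every integer $j$ occurs.
\end{corollary}

\begin{proof}
Q1 can be written as $(pu_2-qu_1)\wt u_2=qu_1(u_1-u_2)$, so $u_1/\wt u_2\to s$. Since also $\wt u_1/\wt u_2\to s$, we get $\sigma\to(1+s)/(1-s)\notin\RR$. Theorem~\ref{TQ1} applies with $a^2=q$, $b=sa$ and $c=0$.

On each sublattice, the Taylor coefficients of $\Psi_1$ and $\Psi_2$ at $\lambda=0$ are $a^nb^m$ times rational functions. As $\Lambda=a^{2n}b^{2m}$, the function \eqref{uQ1} is rational there. Moreover,
\[
\Psi_1(0)=\pm a^nb^m\frac{|0,I_N;H_M|}f,\qquad \Psi_2(0)=\pm a^nb^m\frac{|I_{N+1};H_M|}f .
\]
By Lemma~\ref{L1}, at $\lambda=0$ we have
\[
\psi=K_\pm a^nb^mx^jy^{\pm M}\big(1+O(1/r)\big),\qquad K_\pm\neq0,
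\]
with the upper sign at even sites and the lower sign at odd sites. Here $j=N+1$ if $C_2\ne0$, and $j=-N$ if $C_2=0$. Since $\Delta=0$, the function $\phi$ is a non-zero multiple of $\psi$. The powers of $y$ cancel in $u_2=q\psi\wh\phi/\Lambda$, and $x=z/b-\gamma_1$. This gives the asymptotics.

To obtain $j=-N$, take $\phi=\psi=\Psi_1$ with generic data. To obtain $j=N+1$, take $\phi=\psi=\Psi_2+C\Psi_1$ with generic $C$. At $\lambda=0$ these functions have no zeros, by Lemma~\ref{L1} and \eqref{W12} respectively. In both cases $u_1/u_2=p\wt\psi/(q\wh\psi)\to s$.
\end{proof}

\section{Conclusions}

For a non-real limit of $\sigma$, the behaviour at infinity alone forces a regular solution of H3 or Q1 to be rational. All such solutions come from the Casoratians \eqref{f}, with $N$ conditions at $k=0$ and $M$ conditions at $k=\infty$, and the rate $\sigma-\sigma_0=O(1/r)$ follows automatically. The same holds for the lattice KdV equation and H1. The condition $a/b\notin\RR$ enters the proof of completeness twice: it separates the two eigenlines of the Lax pair for every $k\ne0$, and it makes \eqref{CR} elliptic. For real $a/b$ there are non-rational solutions with the same limit.

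We have not treated solutions with singular edges, or the equations H2, Q2, Q3 and Q4. For Q4 the spectral parameter lies on an elliptic curve, so the polynomial argument of Lemma~\ref{L5} would have to be replaced.

\end{document}
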